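\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand \la{\lambda}
\newcommand \br{\mathbb{R}}
\newcommand \bc{\mathbb{C}}
\newcommand \rk{\operatorname{rk}}
\newcommand \Span{\operatorname{Span}}
\newcommand \Tr{\operatorname{Tr}}
\newcommand \diag{\operatorname{diag}}
\newcommand \SO{\mathrm{SO}}
\newcommand \Sp{\mathrm{Sp}}
\newcommand \SL{\mathrm{SL}}
\newcommand \cK{\mathcal{K}}
\newcommand \ag{\mathfrak a}
\newcommand \g{\mathfrak g}
\newcommand \h{\mathfrak h}
\newcommand \m{\mathfrak m}
\newcommand \so{\mathfrak{so}}
\newcommand \slg{\mathfrak{sl}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Killing tensors on Grassmannians and on $\SL(n)/\SO(n)$]{Killing tensors on real Grassmannians and on $\SL(n)/\SO(n)$: an elementary proof of decomposability}
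\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Nikolayevsky showed that quadratic Killing tensor fields on the real Grassmannians and on the spaces $\SL(n)/\SO(n)$ are polynomials in Killing vector fields. We give a short, elementary proof, which works for Killing tensor fields of every rank. A Killing tensor field on either space defines a function of a single matrix, and a simple choice of basis shows that this function is polynomial along sufficiently many straight lines.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A symmetric covariant tensor field $\cK$ of rank $d \ge 1$ on a Riemannian manifold $M$ can be identified with the smooth function $F(\xi)=\cK(\xi,\dots,\xi)$ on $TM$, which is a homogeneous polynomial of degree $d$ on every tangent space. One calls $\cK$ a \emph{Killing tensor field} if $F$ is preserved by the geodesic flow. For $d=1$, such functions are the inner products with Killing vector fields. A Killing tensor field is \emph{decomposable} if $F$ is a polynomial in these linear integrals.

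Decomposability holds in all ranks for the spaces of constant curvature \cite{ST1,Tak,Tho} and for the complex projective spaces \cite{East,ST2}, and \cite[Question~3.9]{BMMT} asks whether it holds for all symmetric spaces. It does not: quadratic counterexamples were found on the quaternionic projective spaces $\mathbb{H}P^n$, $n \ge 3$, and on the Cayley plane in~\cite{MN1}, and on $\mathrm{E}_6/\mathrm{F}_4$ in~\cite{EL}. There are no quadratic counterexamples on the compact classical groups~\cite{MNN}.

This paper concerns the following two theorems.

\begin{theorem} \label{t:Gpq}
For all $p,q \ge 1$, Killing tensor fields of every rank $d \ge 1$ on the real Grassmannian $G(p,p+q)=\SO(p+q)/(\SO(p) \times \SO(q))$ are decomposable.
\end{theorem}

\begin{theorem} \label{t:SLSO}
For all $n \ge 1$, Killing tensor fields of every rank $d \ge 1$ on $\SL(n)/\SO(n)$ are decomposable.
\end{theorem}

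For $d=2$, these are the main results of Nguyen and Nikolayevsky~\cite{NN}. Their proof starts from the reduction to top slot tensors obtained in~\cite{MN2} and solves the resulting equations for a tensor of type $(0,4)$. For $\SL(n)/\SO(n)$, it also uses computer algebra in the cases $n=3,4$, and unique factorisation in the coordinate ring of a quadric.

More recently, Jentsch~\cite{Jen} treated arbitrary rank for a much wider class of symmetric spaces, which includes both families. He identifies the complexified algebra of Killing tensor fields on a compact space with the normalisation of the coordinate ring of the closure of the complex moment image, using Knop's theorem on Poisson commutants and an orbit identity of Bulois. He then studies this variety for the individual families, and passes to the noncompact spaces by duality.

Our contribution is therefore the proof rather than the statements. As in~\cite{Jen}, we first observe that $F$ is constant on the (generic) fibres of the moment map. We then show directly, by restricting to straight lines, that the resulting function of a real matrix is a polynomial. No top slot reduction, computer calculation, algebraic geometry or duality is involved. Beyond basic Lie theory, we use two classical facts: Killing tensor fields of a given rank form a finite-dimensional space, and the First Fundamental Theorem for the symplectic group. The latter enters only in the last step for the Grassmannians, and for $d=2$ it is replaced by a short computation in Remark~\ref{r:quad}.

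\section{Preliminaries}
\label{s:prel}

\subsection{Symmetric spaces}
\label{ss:ss}

For the facts recalled here, see~\cite{Hel}. Throughout, $M=G/H$ is one of the spaces in Theorems~\ref{t:Gpq} and~\ref{t:SLSO}, so that $G$ is $\SO(n)$ or $\SL(n)=\SL(n,\br)$. We assume $n \ge 2$, as $\SL(1)/\SO(1)$ is a point. Every point $x \in M$ determines a Cartan decomposition $\g=\h_x \oplus \m_x$ of the Lie algebra of $G$, where $\h_x$ is the isotropy algebra, and we have $\m_{gx}=g\m_xg^{-1}$ for $g \in G$. The two summands are orthogonal for the form $\Tr(XY)$, a constant multiple of which gives the metric on $\m_x \cong T_xM$. We therefore view the tangent bundle as a subbundle of $M \times \g$:
\[
  TM=\{(x,X) \, | \, x \in M, \; X \in \m_x\}.
\]
The geodesic flow is then given by $(x,X) \mapsto (e^{tX}x,X)$, and the moment map by $(x,X) \mapsto X$. The linear integral of the Killing vector field generated by $A \in \g$ is, up to a constant factor, $(x,X) \mapsto \Tr(AX)$.

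From now on, $F$ is a Killing tensor field of rank $d$ on $M$. In other words, $F$ is a smooth function on $TM$, each $F(x,\cdot)$ is a homogeneous polynomial of degree $d$ on $\m_x$, and
\begin{equation} \label{eq:Kill}
  F(e^{tX}x,X)=F(x,X) \qquad \text{for all } (x,X) \in TM, \; t \in \br.
\end{equation}

\subsection{Decomposability}
\label{ss:dec}

The first lemma says that $F$ is parallel along flats. For compact spaces, this fact and essentially the same argument can be found in~\cite[proof of Lemma~3.2]{Jen}.

\begin{lemma} \label{l:flat}
If $X,Y \in \m_x$ commute, then $F(e^Yx,X)=F(x,X)$.
\end{lemma}
\begin{proof}
The complex-valued Killing tensor fields of rank $d$ form a finite-dimensional space (see, e.g., \cite{Tak,Tho}), on which $G$ acts. The abelian subalgebra $\ag=\Span(X,Y)$ acts on it diagonalisably. For $\SO(n)$, this follows from compactness. For $\SL(n)$, it holds because $\ag$ consists of diagonalisable matrices, and these act diagonalisably in every finite-dimensional representation of $\slg(n)$. By linearity, we can assume that $F$ is a common eigenvector. Then for some linear function $\la: \ag \to \bc$,
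\[
  F(e^Zx,T)=e^{\la(Z)}F(x,T) \qquad \text{for all } Z,T \in \ag.
\]
If $\la=0$, we are done. Otherwise, taking $Z=tT$ and using~\eqref{eq:Kill} we get $F(x,T)=0$ whenever $\la(T) \ne 0$, and so for all $T \in \ag$ by continuity. Then both sides of the required equation vanish.
\end{proof}

The next two standard observations allow us to work locally. A \emph{box} in a real vector space with a chosen basis is a product of nonempty open intervals in the corresponding coordinates.

\begin{lemma} \label{l:box}
Suppose a function on a box is a polynomial of degree at most $d$ in each coordinate when the other coordinates are fixed. Then it is a polynomial on that box.
\end{lemma}
\begin{proof}
Choose $d+1$ points in each interval and apply the Lagrange interpolation formula in each coordinate in turn.
\end{proof}

\begin{lemma} \label{l:local}
Suppose there is a polynomial $P$ on $\g$ such that $F(x,X)=P(X)$ on a nonempty open subset of $TM$. Then $F$ is decomposable.
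\end{lemma}
\begin{proof}
The function $D(x,X)=F(x,X)-P(X)$ is polynomial on each tangent space, and so it vanishes on $T_xM$ for all $x$ in some nonempty open set $U \subset M$. For any $y \in M$, the set of those $X \in \m_y$ for which $e^Xy \in U$ is open, and is nonempty as $M$ is connected and complete. On this set, $D(y,X)=D(e^Xy,X)=0$. Hence $D=0$ on all of $TM$. It remains to note that $P$ is a polynomial in the linear functions $\Tr(AX)$, $A \in \g$.
\end{proof}

\subsection{Scheme of the proofs}
\label{ss:scheme}

In both cases, Lemma~\ref{l:flat} implies that $F(x,X)$ does not depend on $x$, at least for generic $X$, so that $F(x,X)=f(X)$. If two matrices $X$ and $R$ lie in the same subspace $\m_x$, then $f(X+tR)=F(x,X+tR)$ is a polynomial in $t$ of degree at most $d$. The key point is that for a given $X$, the point $x$ is free to move along a flat, and this freedom suffices to bring suitable matrices $R$ into $\m_x$. These are matrices of rank two for the Grassmannians (Proposition~\ref{p:Gline}), and the traceless parts of matrices of rank one for $\SL(n)/\SO(n)$ (Proposition~\ref{p:SLline}). We then apply Lemmas~\ref{l:box} and~\ref{l:local}.

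\section{Grassmannians and the Proof of Theorem~\ref{t:Gpq}}
\label{s:Gpq}

\subsection{The real Grassmannians}
\label{ss:Gpq}

Let $n=p+q$. Passing to orthogonal complements if necessary, we assume that $p \le q$. The points of $M$ are the oriented $p$-dimensional subspaces $E \subset \br^n$. With the notation $u \wedge v=uv^t-vu^t$, we have $\m_E=E \wedge E^\perp$. This is the space of those $X \in \so(n)$ which map $E$ to $E^\perp$ and $E^\perp$ to $E$.

We call $X \in \so(n)$ \emph{$k$-regular} if $\rk X=2k$ and all the nonzero complex eigenvalues of $X$ are simple. Among the skew-symmetric matrices of rank at most $2k$, this is an open condition. For a $k$-regular $X$, the eigenspaces of $X^2$ with nonzero eigenvalues are $k$ mutually orthogonal $2$-planes, which we call the \emph{planes of $X$}. On each of them, $X$ acts as a nonzero multiple of the rotation by a right angle.

\begin{lemma} \label{l:Gfibre}
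Let $X$ be $p$-regular, with the planes $\Pi_1,\dots,\Pi_p$. Then $X \in \m_E$ if and only if $E=\Span(e_1,\dots,e_p)$ for some unit vectors $e_i \in \Pi_i$. The number $f(X)=F(E,X)$ is the same for all such $E$, with either orientation.
\end{lemma}
\begin{proof}
For any unit vectors $e_i \in \Pi_i$ we have $X=\sum_i (Xe_i) \wedge e_i$, which lies in $\m_E$ for $E=\Span(e_1,\dots,e_p)$. Conversely, let $X \in \m_E$. Then $E$ is $X^2$-invariant, and $X$ is injective on $E$ because $\rk X=2\rk (X|_E)$. So $E$ is the sum of the subspaces $E \cap \Pi_i$. None of them equals $\Pi_i$, since $X\Pi_i=\Pi_i$ and $XE \perp E$. As $\dim E=p$, all of them are lines.

Changing the sign of $e_1$ if necessary, we can make the basis $e_1,\dots,e_p$ of $E$ positive. Hence any other oriented subspace $E'$ with $X \in \m_{E'}$ is obtained from $E$ by rotations in the planes $\Pi_i$. That is, $E'=e^YE$, where $Y=\sum_i t_i \, (Xe_i) \wedge e_i \in \m_E$ for some $t_i \in \br$. Since $[X,Y]=0$, Lemma~\ref{l:flat} gives $F(E',X)=F(E,X)$.
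\end{proof}

\subsection{Proof of Theorem~\ref{t:Gpq}}
\label{ss:proofGpq}

The main step is the following property of the function $f$.

\begin{proposition} \label{p:Gline}
Let $A \in \so(n)$ be $(p-1)$-regular, and let $u \in \ker A$ be nonzero. Then there is a polynomial $Q$ on $\br^n$ of degree at most $d$ such that $f(A+u \wedge v)=Q(v)$ whenever $A+u \wedge v$ is $p$-regular.
\end{proposition}
\begin{proof}
As $\dim \ker A=n-2p+2 \ge 2$, there is a nonzero $v_0 \in \ker A$ orthogonal to $u$. We choose its length so that $X_0=A+u \wedge v_0$ is $p$-regular. The planes of $X_0$ are $\Pi_1=\Span(u,v_0)$ and the planes $\Pi_2,\dots,\Pi_p$ of $A$. For $w \in \br^n$, put
\[
  X_w=X_0+u \wedge w=A+u \wedge (v_0+w),
\]
and define $h(w)=f(X_w)$ whenever $X_w$ is $p$-regular.

Since $\rk X_w \le 2p$, the function $h$ is defined near $w=0$. It is also smooth there. Indeed, eigenvectors with simple eigenvalues can be chosen to depend smoothly on the matrix, and their real parts give a smoothly varying nonzero vector in each plane of $X_w$. By Lemma~\ref{l:Gfibre}, these vectors span a smoothly varying point $E_w \in M$ such that $h(w)=F(E_w,X_w)$.

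Now let $w \in \br^n$ be arbitrary. In each of the planes $\Pi_i$, $i \ge 2$, choose a unit vector $e_i$ \emph{orthogonal to $w$}, and let $E=\Span(u,e_2,\dots,e_p)$. Then $X_0 \in \m_E$ by Lemma~\ref{l:Gfibre}, and $u \wedge w \in \m_E$ because $w \in \br u+E^\perp$. Therefore
\[
  r(t)=F(E,X_0+t \, u \wedge w)
\]
is a polynomial of degree at most $d$, and $r(t)=h(tw)$ whenever $h(tw)$ is defined, in particular for all small $t$. So if $h(w)$ is defined, then
\[
  h(w)=r(1)=\sum_{k=0}^d \frac{r^{(k)}(0)}{k!}=\sum_{k=0}^d \frac{1}{k!} \, (D^kh)_0(w,\dots,w).
\]
The right-hand side is a polynomial of degree at most $d$ in $w=v-v_0$.
\end{proof}

For a real $n \times 2p$ matrix $W$ with columns $u_1,v_1,\dots,u_p,v_p$, define
\[
  \omega(W)=\sum_{i=1}^p u_i \wedge v_i=WJW^t,
\]
where $J$ is block diagonal with $p$ blocks $\left(\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}\right)$. Fix a matrix $W^0$ with mutually orthogonal columns of lengths $\|u_i^0\|=1$ and $\|v_i^0\|=i$. Then $\omega(W)$ is $p$-regular for $W=W^0$, and hence for all $W$ close to $W^0$.

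We claim that near $W^0$, the function $f(\omega(W))$ is a polynomial of degree at most $d$ in each column of $W$. Fix $i$, and let $\pi$ be the orthogonal projection to $u_i^\perp$. Splitting every $u_j$ and $v_j$, $j \ne i$, into its components along $u_i$ and $u_i^\perp$, we get
\[
  \omega(W)=A+u_i \wedge (v_i+c), \qquad A=\sum_{j \ne i} (\pi u_j) \wedge (\pi v_j),
\]
where neither $A$ nor the vector $c$ depends on $v_i$. We have $Au_i=0$ and $\rk A \le 2p-2$. Moreover, $A$ is $(p-1)$-regular for $W=W^0$, and hence for all $W$ close to $W^0$. So Proposition~\ref{p:Gline} proves the claim for the column $v_i$. As $u_i \wedge v_i=v_i \wedge (-u_i)$, the same argument applies to $u_i$.

By Lemma~\ref{l:box}, the function $f \circ \omega$ agrees with a polynomial $\Phi$ on a box $B$ containing $W^0$. For $g$ in the group $\Sp(2p,\br)=\{g \, | \, gJg^t=J\}$ we have $\omega(Wg)=\omega(W)$. If $g$ is close to the identity, this gives $\Phi(Wg)=\Phi(W)$ on the nonempty open set $B \cap Bg^{-1}$, and so for all $W$. As $\Sp(2p,\br)$ is connected, $\Phi$ is invariant under the whole group. The First Fundamental Theorem~\cite[Theorem~6.1.A]{Weyl} states that an $\Sp(2p,\br)$-invariant polynomial in $n$ vectors of $\br^{2p}$ is a polynomial in their pairwise symplectic products. For the rows of $W$, these products are the entries of $WJW^t$. Thus
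\begin{equation} \label{eq:FFT}
  \Phi(W)=P(\omega(W)) \qquad \text{for some polynomial $P$ on } \so(n).
\end{equation}
(For $p=1$, this use of invariant theory is familiar from the description of Killing tensors on the sphere; see~\cite[Section~2.1]{DN}.)

Finally, let $E^0=\Span(u_1^0,\dots,u_p^0)$, and let $(E,X) \in TM$ be close to $(E^0,\omega(W^0))$. Choose an orthonormal basis $u_1,\dots,u_p$ of $E$ close to $u_1^0,\dots,u_p^0$, and put $v_i=-Xu_i$. Then $W \in B$ and $\omega(W)=X$, and so $F(E,X)=f(X)=P(X)$. By Lemma~\ref{l:local}, $F$ is decomposable, which proves Theorem~\ref{t:Gpq}. \qed

\medskip

The Killing vector fields used here come from $\so(n)$, so they descend to the Grassmannian of unoriented subspaces. Hence the theorem holds for that space too.

\begin{remark} \label{r:quad}
For $d=2$, one can verify~\eqref{eq:FFT} by hand. As $f$ is homogeneous of degree $2$, the polynomial $\Phi$ is a quartic form. It is invariant under the permutations of the pairs $(u_i,v_i)$ and under the action of $\SL(2)$ on each pair. In particular, each of its monomials has the same degree in $u_i$ as in $v_i$, and its components which are bilinear in $(u_i,v_i)$ are skew-symmetric in this pair. Hence
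\[
  \Phi(W)=\sum_i a(u_i,v_i)+2\sum_{i<j} b(u_i \wedge v_i,u_j \wedge v_j),
\]
where $a$ is biquadratic and $b$ is a symmetric bilinear form on $\so(n)$.

If $p \ge 2$, the simultaneous rotation of $(u_1,u_2)$ and $(v_1,v_2)$ by $45^\circ$ is symplectic, and so $\Phi(u,v,u,v,0,\dots,0)=\Phi(\sqrt2 u,\sqrt2 v,0,\dots,0)$. This gives $a(u,v)=b(u \wedge v,u \wedge v)$, and we can take $P(X)=b(X,X)$.

If $p=1$, write $a(u,v)=\alpha(u,u;v,v)$, where $\alpha$ is quadrilinear and symmetric in each of its two pairs of arguments. Invariance under $\SL(2)$ gives $a(v,u)=a(u,v)$ and $\alpha(u,u;u,v)=0$. Differentiating the last equation with respect to $u$ in the direction $v$, we get $2\alpha(u,v;u,v)=-a(u,v)$. So the bilinear form on $\so(n)$ defined by
\[
  \beta(u \wedge v,y \wedge z)=\alpha(u,y;v,z)-\alpha(v,y;u,z)-\alpha(u,z;v,y)+\alpha(v,z;u,y)
\]
satisfies $\beta(u \wedge v,u \wedge v)=3a(u,v)$, and we can take $P(X)=\frac13\beta(X,X)$.
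\end{remark}

\section{The space \texorpdfstring{$\SL(n)/\SO(n)$}{SL(n)/SO(n)} and the Proof of Theorem~\ref{t:SLSO}}
\label{s:SLSO}

\subsection{The space \texorpdfstring{$\SL(n)/\SO(n)$}{SL(n)/SO(n)}}
\label{ss:SLSO}

Let $o$ be the coset of the identity. For $g \in \SL(n)$, a matrix $X \in \slg(n)$ lies in $\m_{go}$ exactly when $g^{-1}Xg$ is symmetric.

\begin{lemma} \label{l:SLfibre}
If $X \in \m_x \cap \m_y$, then $F(x,X)=F(y,X)$. Consequently, $F(x,X)=f(X)$ for a function $f$ on $\bigcup_{x \in M} \m_x$.
\end{lemma}
\begin{proof}
Applying an element of $\SL(n)$, we can assume that $x=o$. Write $y=e^Yo$ with $Y \in \m_o$. The matrices $X$, $Y$ and $e^{-Y}Xe^Y$ are symmetric, and so $e^{-Y}Xe^Y=e^YXe^{-Y}$, that is, $X$ commutes with $e^{2Y}$. As $Y$ and $e^{2Y}$ have the same eigenspaces, $X$ commutes with $Y$, and Lemma~\ref{l:flat} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{t:SLSO}}
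\label{ss:proofSLSO}

Fix a diagonal matrix $X_0 \in \slg(n)$ with distinct diagonal entries. We call a vector \emph{positive} if all its coordinates are positive.

\begin{proposition} \label{p:SLline}
Let $R$ be the traceless part of the matrix $ab^t$, where $a,b \in \br^n$ are positive. Then for every $X \in \slg(n)$ sufficiently close to $X_0$, there is a point $x \in M$ such that $X,R \in \m_x$.
\end{proposition}
\begin{proof}
As the eigenvalues of $X_0$ are real and simple, there is $g \in \SL(n)$ close to the identity such that $g^{-1}Xg$ is diagonal. Then $g^{-1}(ab^t)g=yz^t$, where the vectors $y=g^{-1}a$ and $z=g^tb$ are still positive. Let $s \in \SL(n)$ be a scalar multiple of $\diag(\sqrt{y_1/z_1},\dots,\sqrt{y_n/z_n})$. Conjugation by $s$ fixes the diagonal matrix $g^{-1}Xg$, and the matrix $s^{-1}(yz^t)s$ has entries $\sqrt{y_iz_iy_jz_j}$, so it is symmetric. Hence we can take $x=gs\,o$.
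\end{proof}

Positive vectors span $\br^n$, and so $\slg(n)$ has a basis $R_1,\dots,R_N$ consisting of matrices $R$ as in Proposition~\ref{p:SLline}. Let $B \subset \slg(n)$ be a sufficiently small box around $X_0$ relative to this basis. For every $X \in B$ and every $k$, there is a point $x$ with $X,R_k \in \m_x$. So $f$ is defined on $B$, and
\[
  f(X+tR_k)=F(x,X+tR_k)
\]
is a polynomial in $t$ of degree at most $d$. By Lemma~\ref{l:box}, the function $f$ agrees on $B$ with a polynomial $P$. Thus $F(x,X)=P(X)$ on the open set $\{(x,X) \in TM \, | \, X \in B\}$, which contains $(o,X_0)$. By Lemma~\ref{l:local}, $F$ is decomposable, which proves Theorem~\ref{t:SLSO}. \qed

\end{document}
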